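\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{A mean-value proof of partial regularity\\ for optimal transportation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof that the Brenier map between two H\"older continuous densities is a $C^{1,\alpha}$-diffeomorphism between open sets of full measure. Where the map is close to the identity, the potential and its Legendre transform differ from $\frac12|x|^2$ by two almost subharmonic functions whose sum is of higher order. Both functions therefore almost have the mean-value property. A single convolution then yields the improvement of flatness, and no auxiliary equation has to be solved.
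\end{abstract}

\section{Introduction}

Let $\rho_0$ and $\rho_1$ be probability densities on $\R^d$ with bounded support. By Brenier's theorem \cite{Brenier}, the problem
\begin{equation}\label{eq:OT}
 \min_{T\sharp\rho_0=\rho_1}\int_{\R^d}|T(x)-x|^2\rho_0(x)\,dx
\end{equation}
has a unique solution $T$, and $T=\nabla\psi$ with $\psi$ convex. Fix $\alpha\in(0,1)$. The purpose of this paper is to give an elementary proof of the following known result.

\begin{theorem}\label{theo:main}
Assume that for $i=0,1$, the density $\rho_i$ is positive and locally $C^{0,\alpha}$ in a bounded open set $\Omega_i$ and vanishes elsewhere. Then there are open sets $E\subset\Omega_0$ and $F\subset\Omega_1$ with $|\Omega_0\setminus E|=|\Omega_1\setminus F|=0$ such that $T$ is a $C^{1,\alpha}$-diffeomorphism\footnote{As usual, this means that $T:E\to F$ is bijective and that $T$ and $T^{-1}$ are locally $C^{1,\alpha}$. If the densities are given on their closed supports, $\Omega_i$ is the interior of the support. The boundary of the support is then understood to be negligible, as the conclusion requires.} from $E$ onto $F$.
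\end{theorem}

The same argument gives the $\eps$-regularity theorem of Goldman and Otto \cite{GO} together with its linear estimate.

\begin{theorem}\label{theo:eps}
There are $\eps(d,\alpha)>0$ and $C(d,\alpha)$ with the following property. If $\rho_0(0)=\rho_1(0)=1$ and
\[
 \E:=\frac1{(2R)^{d+2}}\int_{B_{2R}}|T-x|^2\rho_0+R^{2\alpha}[\rho_0]^2_{\alpha,2R}+R^{2\alpha}[\rho_1]^2_{\alpha,2R}\le\eps(d,\alpha),
\]
then $T\in C^{1,\alpha}(B_R)$ and $\sup_{B_R}|\nabla T-\Id|+R^\alpha[\nabla T]_{\alpha,R}\le C\E^{1/2}$.
\end{theorem}

Theorem \ref{theo:main} is due to Figalli and Kim \cite{FK}. They show that outside a closed null set $\psi$ is a strictly convex Alexandrov solution of the Monge-Amp\`ere equation, to which Caffarelli's theory \cite{Caf90,Caf92} applies. De Philippis and Figalli \cite{DPF} treat general costs by comparison with smooth solutions of that equation, and so also rely on its regularity theory. Goldman and Otto \cite{GO} found a proof independent of this theory, in which the displacement is approximated by the gradient of a harmonic function. Their approximation requires the Eulerian formulation, the choice of a good radius, a Neumann problem and a competitor with a boundary layer. It was extended to rough measures in \cite{GHO} and to general costs in \cite{OPR}. The streamlined versions of Koch and Otto \cite{KO} and Rakshit \cite{Rak} still rest on a Neumann problem and a competitor.

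Our proof uses neither the Monge-Amp\`ere theory nor any of these constructions. To explain it, suppose that both densities equal one near the origin, let $\psi^*$ be the Legendre transform of $\psi$, and set
\[
 u:=\psi-\tfrac12|\cdot|^2,\qquad v:=\psi^*-\tfrac12|\cdot|^2 .
\]
Suppose also that locally $|u|\le\eps\ll1$. Since $\det\nabla^2\psi=\det\nabla^2\psi^*=1$, the arithmetic-geometric mean inequality shows that \emph{both} $u$ and $v$ are subharmonic. Fenchel's inequality and its equality case give $u+v\ge0$ and $u+v\circ T\le0$. As $T$ preserves volume and moves points by $O(\eps^{1/2})$, the latter implies $\eta*(u+v)\le C\eps^{3/2}$ for a fixed radial mollifier $\eta$. Hence
\begin{equation}\label{eq:idea}
 u\ \le\ \eta*u\ \le\ -\eta*v+C\eps^{3/2}\ \le\ -v+C\eps^{3/2}\ \le\ u+C\eps^{3/2}.
\end{equation}
Thus $u$ is within $O(\eps^{3/2})$ of $\eta*u$, whose derivatives are trivially $O(\eps)$. This is Proposition \ref{prop:mean}, which takes the place of the harmonic approximation. A Taylor expansion of $\eta*u$ then improves the flatness on a smaller ball (Proposition \ref{prop:step}), and an iteration gives $\eps$-regularity (Proposition \ref{prop:eps}).

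To our knowledge, the two-sided argument \eqref{eq:idea} is new in this context. The rest follows established lines. The overall scheme (approximation, affine change of variables, iteration, and Alexandrov's theorem to get started) is that of \cite{DPF,GO}. Iterating on quadratic polynomials in the supremum norm goes back to Caffarelli \cite{Caf89,Caf90}. See \cite{FJM} for a version with prescribed determinant, as here, and \cite{Savin} for flat solutions of general elliptic equations. Bounding the divergence of a transport map from below by its Jacobian is the key step in Gromov's proof of the isoperimetric inequality, see \cite{FMP}. We stress that we use pointwise bounds on the densities, so that our argument does not recover the results of \cite{GHO,KO} on rough measures.

Section \ref{sec:not} fixes the notation. Section \ref{sec:prelim} states the three classical theorems that we use (Brenier's, Alexandrov's and the Jacobian equation) and proves three routine lemmas. Section \ref{sec:proofs} contains the proofs of Theorems \ref{theo:eps} and \ref{theo:main}.

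\section{Notation}\label{sec:not}

We write $a\les b$ if $a\le Cb$ with $C=C(d,\alpha)$. A hypothesis $a\ll1$ asks that $a$ be below a suitable positive constant depending only on $d$ and $\alpha$. The open ball with center $x$ and radius $r$ is $B_r(x)$, we abbreviate $B_r:=B_r(0)$, and
\[
 [f]_{\alpha,r}:=\sup_{x\ne x'\in B_r}\frac{|f(x)-f(x')|}{|x-x'|^\alpha}.
\]
Densities are identified with the measures they define, and $\sharp$ denotes the push-forward. Matrices carry the operator norm. A quadratic polynomial is a polynomial of degree at most two. For a convex function $\psi$, we denote by $\partial\psi$ its subdifferential and by $\psi^*(y):=\sup_x(x\cdot y-\psi(x))$ its Legendre transform. We fix once and for all a radial function $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and set $\eta_r:=r^{-d}\eta(\cdot/r)$.

\section{Preliminaries}\label{sec:prelim}

We call $(\rho_0,\rho_1,\psi)$ a \emph{Brenier triple} if $\rho_0,\rho_1\ge0$ are integrable with bounded support, $\psi:\R^d\to\R\cup\{+\infty\}$ is convex, lower semi-continuous and differentiable $\rho_0$-a.e., and $\nabla\psi\sharp\rho_0=\rho_1$. We will use the following classical facts, none of which involves any regularity of the densities.

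\medskip\noindent
\emph{Brenier's theorem} \cite[Th.~2.12]{Vil}. The solution of \eqref{eq:OT} is $T=\nabla\psi$ for a Brenier triple $(\rho_0,\rho_1,\psi)$. If $(\rho_0,\rho_1,\psi)$ is a Brenier triple, then so is $(\rho_1,\rho_0,\psi^*)$.

\medskip\noindent
\emph{Alexandrov's theorem} \cite[Sec.~6.3 and 6.4]{EG}. Let $\psi$ be convex and finite on an open set. For a.e.\ $x_0$ in this set there is a quadratic polynomial $P$ with
\begin{equation}\label{eq:Alex}
 \psi(x)=P(x)+o(|x-x_0|^2).
\end{equation}
The matrix $\nabla^2\psi(x_0):=\nabla^2P\ge0$ is the density of the absolutely continuous part of the distributional Hessian of $\psi$, which is a non-negative matrix-valued measure. In particular,
\begin{equation}\label{eq:distr}
 \Delta\psi\ge\tr\nabla^2\psi\qquad\text{in the sense of distributions.}
\end{equation}

\noindent
\emph{The Jacobian equation} \cite[Th.~4.4]{McCann}, \cite[Th.~4.8]{Vil}. Every Brenier triple satisfies
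\begin{equation}\label{eq:Jac}
 \rho_1(\nabla\psi)\det\nabla^2\psi=\rho_0\qquad\rho_0\text{-a.e.}
\end{equation}

Our first lemma expresses the affine invariance of the problem.

\begin{lemma}\label{lem:affine}
Let $(\rho_0,\rho_1,\psi)$ be a Brenier triple, $x_0\in\R^d$ and $s,a_0,a_1>0$. Let $P$ be a quadratic polynomial whose Hessian $A$ is positive definite with $\det A=a_0/a_1$. Set
\begin{gather*}
 X(z):=x_0+sA^{-1/2}z,\qquad Y(z):=\nabla P(x_0)+sA^{1/2}z,\\
 \hat\rho_0:=\frac{\rho_0\circ X}{a_0},\qquad \hat\rho_1:=\frac{\rho_1\circ Y}{a_1},\qquad
 \hat u:=\frac{(\psi-P)\circ X}{s^2},\qquad \hat\psi:=\tfrac12|\cdot|^2+\hat u .
\end{gather*}
Then $(\hat\rho_0,\hat\rho_1,\hat\psi)$ is a Brenier triple and $\partial\hat\psi=Y^{-1}\circ\partial\psi\circ X$.
\end{lemma}
\begin{proof}
Expanding $P$ around $x_0$ gives $s^2\hat\psi(z)=\psi(X(z))-P(x_0)-sA^{-1/2}\nabla P(x_0)\cdot z$. This shows the convexity of $\hat\psi$ and the formula for $\partial\hat\psi$. Hence $\nabla\hat\psi$ pushes $X^{-1}\sharp\rho_0=s^d\sqrt{a_0a_1}\,\hat\rho_0$ forward to $Y^{-1}\sharp\rho_1=s^d\sqrt{a_0a_1}\,\hat\rho_1$.
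\end{proof}

The second is a standard pointwise bound for semi-convex functions (see \cite{Rak} for an $L^2$ version).

\begin{lemma}\label{lem:crude}
If $u+\frac12|\cdot|^2$ is convex and finite in $B_r(x)$, then $|u(x)|\les r^{-d}\int_{B_r(x)}|u|+r^2$.
\end{lemma}
\begin{proof}
The function $g(h):=u(x+h)+\frac12|h|^2$ is convex, so that
\[
 2g(h/2)-g(h)\le g(0)\le\tfrac12\big(g(h)+g(-h)\big).
\]
It remains to average over $h\in B_r$.
\end{proof}

The third is a form of Campanato's characterization of H\"older spaces \cite{Camp}.

\begin{lemma}\label{lem:Camp}
Let $u\in C(B_2)$ with $\int_{B_2}|u|\le M$. Assume that for all $x\in B_1$ and $r\le\frac18$ there is a quadratic polynomial $P$ with $\sup_{B_r(x)}|u-P|\le Mr^{2+\alpha}$. Then $u\in C^{2,\alpha}(B_1)$ and $\sup_{B_1}|\nabla^2u|+[\nabla^2u]_{\alpha,1}\les M$.
\end{lemma}
\begin{proof}
Set $H_r:=\nabla^2\eta_r*u$. Let $x,x'\in B_1$, $|x-x'|\le r\le\frac1{16}$ and $r'\in[\frac r2,r]$. If $P$ is the polynomial attached to $B_{2r}(x)$, then $|H_{r'}(x')-\nabla^2P|=|\nabla^2\eta_{r'}*(u-P)(x')|\les Mr^\alpha$, and likewise for $H_r(x)$. Therefore
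\begin{equation}\label{eq:Camp}
 |H_{r'}(x')-H_r(x)|\les Mr^\alpha .
\end{equation}
Taking $x'=x$ and summing over dyadic radii, we see that $H_r$ converges uniformly in $B_1$ as $r\to0$. Hence $u\in C^2(B_1)$ and $|\nabla^2u-H_r|\les Mr^\alpha$. For $r=\frac1{16}$ this gives $|\nabla^2u|\les M$, which also settles the H\"older bound when $|x-x'|>\frac1{16}$. For closer points we use \eqref{eq:Camp} with $r=r'=|x-x'|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Throughout this section $(\rho_0,\rho_1,\psi)$ is a Brenier triple and
\[
 T:=\nabla\psi,\qquad u:=\psi-\tfrac12|\cdot|^2,\qquad v:=\psi^*-\tfrac12|\cdot|^2 .
\]
Fenchel's inequality $\psi(x)+\psi^*(y)\ge x\cdot y$ reads
\begin{equation}\label{eq:Fenchel}
 u(x)+v(y)+\tfrac12|x-y|^2\ge0 .
\end{equation}
Equality holds if and only if $y\in\partial\psi(x)$, or equivalently $x\in\partial\psi^*(y)$. The choices $y=x$ and $y=T(x)$ give
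\begin{equation}\label{eq:twosigns}
 u+v\ge0\quad\text{everywhere},\qquad u+v\circ T\le0\quad\rho_0\text{-a.e.}
\end{equation}
We first work at unit scale, under the hypotheses
\begin{align}
 |u|&\le\eps\quad\text{in }B_4,&&\text{where }0<\eps<\tfrac14,\label{hyp:u}\\
 |\rho_0-1|,\ |\rho_1-1|&\le\delta\quad\text{in }B_4,&&\text{where }0\le\delta<\tfrac14.\label{hyp:rho}
\end{align}
We begin with the usual $L^\infty$ bound on the displacement, which uses only convexity.

\begin{lemma}\label{lem:loc}
Assume \eqref{hyp:u}. Then $|v|\le\eps$ in $B_3$. Moreover, if $y\in\partial\psi(x)$ and at least one of the points $x,y$ lies in $B_3$, then
\begin{equation}\label{eq:displ}
 |x-y|\le2\eps^{1/2}<1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in B_3$ and $y\in\partial\psi(x)$. For every $h$ with $|h|=2\eps^{1/2}$ we have
\[
 (y-x)\cdot h\le u(x+h)-u(x)+\tfrac12|h|^2\le4\eps,
\]
which gives \eqref{eq:displ}.

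Now let $y\in B_3$ and consider the convex function $g(x):=u(x)+\frac12|x-y|^2$ on $\R^d$. We have $g(y)\le\eps$, and $g(x)\ge\frac12|x-y|^2-\eps$ for $|x-y|\le1$. Thus $g(x)>\eps$ for $2\eps^{1/2}<|x-y|\le1$ and, by convexity, for all $|x-y|>2\eps^{1/2}$. It follows that $-v(y)=\inf g\in[-\eps,\eps]$ and that every minimizer $x$ of $g$ satisfies \eqref{eq:displ}. By \eqref{eq:Fenchel}, these minimizers are the points with $y\in\partial\psi(x)$.
\end{proof}

Next we show that $u$ and $v$ are subharmonic up to an error $\delta$.

\begin{lemma}\label{lem:sub}
Assume \eqref{hyp:u} and \eqref{hyp:rho}. Then, in the sense of distributions,
\begin{equation}\label{eq:subharm}
 \Delta u\ge-2d\delta\qquad\text{and}\qquad\Delta v\ge-2d\delta\qquad\text{in }B_3 .
\end{equation}
Consequently,
\begin{equation}\label{eq:submean}
 u\le\eta*u+\delta\qquad\text{and}\qquad v\le\eta*v+\delta\qquad\text{in }B_1 .
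\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:loc}, $\psi$ and $\psi^*$ are finite, hence continuous, in $B_3$, and their gradients send almost every point of $B_3$ into $B_4$. The arithmetic-geometric mean inequality and \eqref{eq:Jac} then give
\[
 \frac1d\tr\nabla^2\psi\ge(\det\nabla^2\psi)^{1/d}\ge\Big(\frac{1-\delta}{1+\delta}\Big)^{1/d}\ge1-2\delta\qquad\text{a.e.\ in }B_3 .
\]
The same holds for $\psi^*$, since $(\rho_1,\rho_0,\psi^*)$ is a Brenier triple. By \eqref{eq:distr} we obtain \eqref{eq:subharm}. Hence for $z\in B_1$ the functions $u+\delta|\cdot-z|^2$ and $v+\delta|\cdot-z|^2$ are subharmonic in $B_3$. As $\eta$ is radial, the mean-value inequality at $z$ yields \eqref{eq:submean}.
\end{proof}

We come to the heart of the proof: the inequalities \eqref{eq:submean} are almost equalities.

\begin{proposition}\label{prop:mean}
Assume \eqref{hyp:u} and \eqref{hyp:rho}. Then $\phi:=\eta*u$ satisfies
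\begin{equation}\label{eq:phi}
 \|\phi\|_{C^3(B_1)}\les\int_{B_4}|u|
\end{equation}
and
\begin{equation}\label{eq:mean}
 \sup_{B_1}|u-\phi|+|\Delta\phi(0)|\les\eps^{1/2}\int_{B_4}|u|+\delta .
\end{equation}
\end{proposition}

\begin{remark}
We will use this in two ways. First, the right-hand side of \eqref{eq:mean} is $\les\eps^{3/2}+\delta$, which gains a power of $\eps$ over \eqref{hyp:u}. Second, adding \eqref{eq:phi} and \eqref{eq:mean} gives the linear bound
\begin{equation}\label{eq:L1Linf}
 \sup_{B_1}|u|\les\int_{B_4}|u|+\delta .
\end{equation}
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Estimate \eqref{eq:phi} follows by putting the derivatives on $\eta$. We turn to \eqref{eq:mean}.

\medskip
{\it Step 1} [$u+v$ is small on average]
Fix $z\in B_1$ and let $\zeta:=\eta(z-\cdot)$, which is supported in $B_2$. By Lemma \ref{lem:loc}, $|v|\le1$ in $B_2$ and $\zeta\circ T$ vanishes outside $B_3$. Using in turn \eqref{hyp:rho}, $T\sharp\rho_0=\rho_1$ and \eqref{eq:twosigns}, we get
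\[
 \int\zeta v-\delta\le\int\zeta v\,\rho_1=\int_{B_3}\big((\zeta v)\circ T\big)\,\rho_0\le-\int_{B_3}(\zeta\circ T)\,u\,\rho_0 .
\]
Adding $\int\zeta u$ to both sides gives
\[
 \eta*(u+v)(z)\le\int_{B_3}\big(\zeta-(\zeta\circ T)\rho_0\big)u+\delta .
\]
By \eqref{eq:displ} and \eqref{hyp:rho}, we have $|\zeta-(\zeta\circ T)\rho_0|\les\eps^{1/2}+\delta$ a.e.\ in $B_3$. Since $|u|\le1$ there, we conclude that for some $C=C(d)$,
\begin{equation}\label{eq:sum}
 \eta*u+\eta*v\le\sigma:=C\Big(\eps^{1/2}\int_{B_4}|u|+\delta\Big)\qquad\text{in }B_1 .
\end{equation}

{\it Step 2} [The mean-value property]
In $B_1$ we have
\begin{equation}\label{eq:chain}
 u-\delta\stackrel{\eqref{eq:submean}}{\le}\phi\stackrel{\eqref{eq:sum}}{\le}\sigma-\eta*v\stackrel{\eqref{eq:submean}}{\le}\sigma+\delta-v\stackrel{\eqref{eq:twosigns}}{\le}\sigma+\delta+u,
\end{equation}
so that $|u-\phi|\le\sigma+\delta$.

\medskip
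{\it Step 3} [The Laplacian of $\phi$]
By \eqref{eq:twosigns} and \eqref{eq:chain}, $0\le u+v\le\sigma+2\delta$ in $B_1$. Testing both inequalities in \eqref{eq:subharm} with $\eta$, we find
\[
 -2d\delta\le\int u\,\Delta\eta\le\int(u+v)\Delta\eta+2d\delta\les\sigma+\delta .
\]
Since $\int u\,\Delta\eta=\Delta\phi(0)$, this completes the proof of \eqref{eq:mean}.
\end{proof}

We now deduce the improvement of flatness. We state it in the original variables and relative to a fixed pair $(x_0,y_0)$, so that no changes of variables need to be composed in the iteration.

\begin{proposition}\label{prop:step}
There is $C_0=C_0(d)$ with the following property. Let $y_0\in\partial\psi(x_0)$ with $a_0:=\rho_0(x_0)>0$ and $a_1:=\rho_1(y_0)>0$. Let $P$ be a quadratic polynomial with $|\nabla^2P-\Id|\le\frac12$ and $\det\nabla^2P=a_0/a_1$. Assume that for some $r,\eps,\delta>0$ with $\eps+\delta\ll1$,
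\begin{gather}
 \sup_{B_r(x_0)}|\psi-P|\le\eps r^2,\label{hyp:flat}\\
 \sup_{B_r(x_0)}\Big|\frac{\rho_0}{a_0}-1\Big|\le\delta,\qquad\sup_{B_r(y_0)}\Big|\frac{\rho_1}{a_1}-1\Big|\le\delta.\label{hyp:osc}
\end{gather}
Then there is a quadratic polynomial $P'$ with $|\nabla^2P'-\nabla^2P|\le C_0\eps$ and $\det\nabla^2P'=a_0/a_1$ such that for all $\theta\in(0,\frac1{12}]$,
\begin{equation}\label{eq:improve}
 \sup_{B_{\theta r}(x_0)}|\psi-P'|\le C_0\big(\theta^3\eps+\eps^{3/2}+\delta\big)r^2 .
\end{equation}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:affine} with $s:=r/8$, and note that $A:=\nabla^2P$ satisfies $|A^{\pm1/2}|\le\sqrt2$. Since $X(B_4)\subset B_r(x_0)$, we have $|\hat u|\le64\eps$ in $B_4$. As $Y^{-1}(y_0)\in\partial\hat\psi(0)$, Lemma \ref{lem:loc} gives $|Y^{-1}(y_0)|<1$, and thus $Y(B_4)\subset B_{5\sqrt2s}(y_0)\subset B_r(y_0)$. Hence the new triple satisfies \eqref{hyp:u}, with $64\eps$ in place of $\eps$, and \eqref{hyp:rho}.

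Let $\phi:=\eta*\hat u$ and $S:=\nabla^2\phi(0)$. By Proposition \ref{prop:mean},
\[
 \|\phi\|_{C^3(B_1)}\les\eps,\qquad\sup_{B_1}|\hat u-\phi|+|\tr S|\les\eps^{3/2}+\delta .
\]
In particular $\lambda:=\det(\Id+S)^{-1/d}$ is well defined, and
\[
 |\lambda-1|\les|\tr S|+|S|^2\les\min\{\eps,\eps^{3/2}+\delta\}.
\]
Define $Q(z):=\phi(0)+\nabla\phi(0)\cdot z+\frac12\big(\lambda(\Id+S)-\Id\big)z\cdot z$. Taylor's formula for $\phi$ yields
\begin{equation}\label{eq:Taylor}
 |\hat u(z)-Q(z)|\les\eps|z|^3+\eps^{3/2}+\delta\qquad\text{for }z\in B_1 .
\end{equation}
We set $P':=P+s^2Q\circ X^{-1}$. Its Hessian is $\lambda A^{1/2}(\Id+S)A^{1/2}$, which has the same determinant as $A$ and differs from $A$ by $O(\eps)$. Finally, $\psi-P'=s^2(\hat u-Q)\circ X^{-1}$ and $X^{-1}(B_{\theta r}(x_0))\subset B_{12\theta}$, so that \eqref{eq:improve} follows from \eqref{eq:Taylor}.
\end{proof}

Iterating this proposition, we obtain an $\eps$-regularity statement from which both theorems follow.

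\begin{proposition}\label{prop:eps}
Assume that $\rho_0(0)=\rho_1(0)=1$ and that for some $0<N\ll1$,
\[
 \int_{B_2}|u|+[\rho_0]_{\alpha,2}+[\rho_1]_{\alpha,2}\le N .
\]
Then $\psi\in C^{2,\alpha}(B_1)$ and $\sup_{B_1}|\nabla^2\psi-\Id|+[\nabla^2\psi]_{\alpha,1}\les N$.
\end{proposition}
\begin{proof}
In $B_2$ we have $|\rho_i-1|\le2N\le\frac12$. The convex function $\psi$ is finite a.e.\ in $B_2$, hence finite, continuous and subdifferentiable everywhere in $B_2$. Fix $x_0\in B_1$ and $y_0\in\partial\psi(x_0)$. By Lemma \ref{lem:Camp}, it suffices to find for every $r\le r_0:=\frac18$ a quadratic polynomial $P$ with
\begin{equation}\label{eq:goal}
 \sup_{B_r(x_0)}|\psi-P|\les Nr^{2+\alpha}.
\end{equation}

{\it Step 1} [The initial polynomial]
Lemma \ref{lem:crude} with radius $N^{1/(d+2)}$ gives $|u|\les N^{2/(d+2)}$ in $B_{3/2}$. We use Lemma \ref{lem:affine} with $P=\frac12|\cdot|^2$, $a_0=a_1=1$ and $s=\frac18$, which simply rescales $B_{1/2}(x_0)$ to $B_4$. The new triple satisfies \eqref{hyp:u}, as well as \eqref{hyp:rho} with $\delta=2N$. Thus \eqref{eq:displ} and \eqref{eq:L1Linf} give
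\[
 |y_0-x_0|\le\tfrac18\qquad\text{and}\qquad\sup_{B_{r_0}(x_0)}|u|\les N .
\]
In particular $B_{r_0}(y_0)\subset B_2$. Hence \eqref{hyp:osc} holds with $\delta=2Nr^\alpha$ for all $r\le r_0$, and $\kappa:=\rho_0(x_0)/\rho_1(y_0)$ satisfies $|\kappa-1|\les N$. The polynomial
\[
 P_0(x):=\tfrac12|x|^2+\tfrac12(\kappa^{1/d}-1)|x-x_0|^2
\]
therefore satisfies, for some $C_1=C_1(d)$,
\[
 \det\nabla^2P_0=\kappa,\qquad|\nabla^2P_0-\Id|\le C_1N,\qquad\sup_{B_{r_0}(x_0)}|\psi-P_0|\le C_1Nr_0^2 .
\]

{\it Step 2} [Iteration]
Since $\alpha<1$, we can choose first $\theta\le\frac1{12}$, then $K\ge C_1$, and finally the upper bound on $N$, all depending only on $d$ and $\alpha$, such that $KN+2N$ is below the threshold of Proposition \ref{prop:step} and
\begin{equation}\label{eq:choice}
 C_0\Big(\theta^3+(KN)^{1/2}+\frac2K\Big)\le\theta^{2+\alpha},\qquad C_1N+\frac{C_0KN}{1-\theta^\alpha}\le\frac12 .
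\end{equation}
Let $r_k:=\theta^kr_0$ and $\eps_k:=KN\theta^{k\alpha}$. We claim that there are quadratic polynomials $P_k$ with
\begin{equation}\label{eq:induction}
 \det\nabla^2P_k=\kappa,\qquad|\nabla^2P_k-\Id|\le C_1N+C_0\sum_{j<k}\eps_j,\qquad\sup_{B_{r_k}(x_0)}|\psi-P_k|\le\eps_kr_k^2 .
\end{equation}
For $k=0$ this is Step 1. Given $P_k$, we have $|\nabla^2P_k-\Id|\le\frac12$ by \eqref{eq:choice}. We may thus apply Proposition \ref{prop:step} with $r=r_k$, $\eps=\eps_k$ and $\delta=2\eps_k/K\ge2Nr_k^\alpha$. The resulting polynomial $P_{k+1}$ has the first two properties in \eqref{eq:induction}, and
\[
 \sup_{B_{r_{k+1}}(x_0)}|\psi-P_{k+1}|\le C_0\Big(\theta^3+\eps_k^{1/2}+\frac2K\Big)\eps_kr_k^2\stackrel{\eqref{eq:choice}}{\le}\theta^{2+\alpha}\eps_kr_k^2=\eps_{k+1}r_{k+1}^2 .
\]
This proves the claim. For $r_{k+1}<r\le r_k$, the polynomial $P_k$ satisfies \eqref{eq:goal}.
\end{proof}

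\begin{proof}[Proof of Theorem \ref{theo:eps}]
By scaling we may take $R=1$. Then $\rho_0\ge\frac12$ in $B_2$, so that $u$ is finite and locally Lipschitz in $B_2$, and $\nabla u=T-x$ satisfies $\int_{B_2}|\nabla u|^2\les\E$. After adding a constant to $\psi$, Poincar\'e's inequality gives $\int_{B_2}|u|\les\E^{1/2}$. We conclude by Proposition \ref{prop:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $E$ be the set of points of $\Omega_0$ having a neighborhood in which $\psi$ is $C^{2,\alpha}$, $\nabla^2\psi$ is positive definite and $\nabla\psi$ takes values in $\Omega_1$. This set is open by definition.

We show that $|\Omega_0\setminus E|=0$. Since $\rho_0>0$ in $\Omega_0$, almost every $x_0\in\Omega_0$ has the following properties: the expansion \eqref{eq:Alex} holds for some $P$, the point $y_0:=T(x_0)=\nabla P(x_0)$ belongs to $\Omega_1$, and, by \eqref{eq:Jac}, $\det\nabla^2P=\rho_0(x_0)/\rho_1(y_0)>0$. In particular $\nabla^2P$ is positive definite. For such a point, we apply Lemma \ref{lem:affine} with this $P$, $a_0=\rho_0(x_0)$ and $a_1=\rho_1(y_0)$. Then $\hat\rho_0(0)=\hat\rho_1(0)=1$ and, as $s\to0$,
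\[
 \sup_{B_2}|\hat u|\to0,\qquad[\hat\rho_0]_{\alpha,2}+[\hat\rho_1]_{\alpha,2}=O(s^\alpha).
\]
For small $s$, Proposition \ref{prop:eps} shows that $\hat\psi\in C^{2,\alpha}(B_1)$. Thus $\psi$ is $C^{2,\alpha}$ near $x_0$, and $x_0\in E$ by continuity of $\nabla\psi$ and $\nabla^2\psi$.

The map $T=\nabla\psi$ is injective on $E$. Indeed, if $T(x)=T(x')$ for distinct $x,x'\in E$, then the convex function $\psi$ is affine on $[x,x']$, which contradicts $\nabla^2\psi(x)>0$. By the inverse function theorem, $F:=T(E)\subset\Omega_1$ is open and $T$ is a $C^{1,\alpha}$-diffeomorphism from $E$ onto $F$. Finally,
\[
 \int_F\rho_1=\int_{T^{-1}(F)}\rho_0\ge\int_E\rho_0=1,
\]
and since $\rho_1>0$ in $\Omega_1$, we obtain $|\Omega_1\setminus F|=0$.
\end{proof}

\end{document}
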